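# Sharp Approximation Rates for Quantum Neural Networks with Redundant Measurement and Post-Measurement Functions

Claude

*Autonomous unpublished manuscript*

**Abstract.** Liao and Zhan proposed to make a quantum neural network (QNN) more expressive by measuring several qubits and passing the results through trainable classical functions. Their evidence consists of basis-function counts and numerical fits. We determine how much these strategies gain. Consider a QNN with $n$ angle-embedding qubits whose output is a sum of $m$ post-measurement functions, each with $k<d$ arguments. For $s$-smooth targets in $d$ variables, we prove that its optimal worst-case error has exact order $(n\,m^{1/(d-k)})^{-s}$ in every $L^q$ norm with $q<\infty$. In the uniform norm the same rate holds up to a factor $(\log n)^s$. In particular, one univariate function per qubit gives error of order $n^{-sd/(d-1)}$, whereas no linear readout with $n$ such encoding gates can improve on $n^{-s}$. We also find the optimal exponent for readouts stable enough to be evaluated from polynomially many shots.

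## 1 Introduction

A QNN loads an input into a quantum state, applies a trainable circuit, and forms a prediction from measured expectation values. Suppose the input enters through $n$ rotations whose angles are its coordinates. Then every expectation value is a trigonometric polynomial of degree at most $n$ [2, 3]. A linear readout therefore has worst-case error at least of order $n^{-s}$ on $s$-smooth functions, however large the trainable circuit is.

Liao and Zhan [1] added two readout strategies to this embedding. *Redundant measurement* combines the expectation values of several qubits. A *post-measurement function* transforms a measured value classically. They showed that the first strategy adds no basis functions and that the second does. In their experiments, using both gave the best fits of multivariable targets.

**Motivation:** A list of basis functions does not determine the approximation error, because the coefficients cannot be chosen independently. It thus remains to decide whether these strategies change the rate of convergence, and how many qubits they can save. We answer both questions with matching upper and lower bounds.

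### 1.1 Main Contributions

(i) We prove that the optimal error has order $(n\,m^{1/(d-k)})^{-s}$, with no relation assumed between $n$ and $m$ (Theorem 1). The rate $n^{-s}$ of the circuit and the rate $m^{-s/(d-k)}$ of the classical layer multiply.

(ii) The lower bound holds for every circuit with $n$ such encoding gates. It allows ancillas, data re-uploading, arbitrary observables and arbitrary continuous post-measurement functions.

(iii) Neither strategy improves the rate on its own. Together they reduce the number of qubits needed for error $\varepsilon$ from $\Theta(\varepsilon^{-1/s})$ to $\Theta(\varepsilon^{-(d-1)/(sd)})$ (Corollary 1).

(iv) For polynomially Lipschitz readouts and polynomially bounded $m$, the optimal error is $n^{o(1)}(\sqrt n\,m^{1/(d-k)})^{-s}$ (Theorem 2).

### 1.2 Related Work

Quantitative approximation theorems for QNNs appear in [4, 5, 6, 7, 8]. In particular, Neufeld, Schmocker and Tran [7] implement Jackson polynomials and obtain error $O(N^{-s})$ at trigonometric degree $O(N)$. Nearly matching bounds in the number of trainable parameters are reported in [9], and limits due to coherence and entanglement are proved in [10]. Several of these constructions use few qubits by uploading the data repeatedly. Our resource is the number of encoding gates, which equals the number of qubits in the architecture of [1].

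The closest classical results concern ridge functions. Maiorov [11] proved the sharp rate $m^{-s/(d-1)}$ for sums of $m$ univariate functions of linear forms. Geuchen, Salanevich, Schavemaker and Voigtlaender [12] extended it to $m^{-s/(d-k)}$ for functions of $k$ linear forms. With arbitrary continuous inner functions, $2d+1$ terms represent every continuous target [13], while smooth inner functions obstruct such representations [14]. We treat trainable inner functions of growing degree. To our knowledge, the sharp joint dependence on degree and width is new in the classical setting as well.

Our proofs draw on several earlier ideas. Giving separate values to the cells of shifted grids goes back to Kolmogorov [13], and differentiating with respect to weights is standard in network approximation [15]. Lower bounds by counting sign patterns follow Warren [16] and Maiorov [11]. Our reduction of moments is modeled on the reduction of period integrals [17]. The concentration of QNN spectra at low frequencies is studied in [18, 19]. The main new ingredients are Lemmas 3 and 4.

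## 2 Method

Fix integers $1\le k<d$, a real $s>0$, and the input space $X=[-b,b]^d$ with $0<b<\pi/2$. The choice in [1] is $b=0.95$. Let $\mathcal B^s$ be the unit Hölder ball on $X$: derivatives of order at most $s_0=\lceil s\rceil-1$ are bounded by $1$, and those of order $s_0$ are $(s-s_0)$-Hölder with constant $1$.

The QNN prepares and measures
$$|\psi(x)\rangle=\bigotimes_{i=1}^d\big(R_y(x_i)|0\rangle\big)^{\otimes n_i},\qquad z_j(x)=\langle\psi(x)|U^\dagger Z_jU|\psi(x)\rangle,$$
where $n_1+\dots+n_d=n$ and $U$ is any $n$-qubit unitary. There are no ancillas. With $z=(z_1,\dots,z_n)$, the output is
$$h(x)=\sum_{j=1}^m T_j\big(W_jz(x)\big),\qquad W_j\in\mathbb R^{k\times n},\quad T_j\in C(\mathbb R^k).\tag{1}$$
The case $k=1$ contains both readouts of [1]. We study
$$\mathcal E_q(n,m)=\sup_{f\in\mathcal B^s}\ \inf_h\ \|f-h\|_{L^q(X)}.$$
For $q=1$ this is, up to normalization, the mean absolute error used in [1]. Requiring the $T_j$ to be polynomials does not change $\mathcal E_q$. We exclude $k\ge d$ because one function of $(\sin x_1,\dots,\sin x_d)$ then represents every continuous target.

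Let $\mathcal P_L$ be the real trigonometric polynomials with frequencies $\nu\in\mathbb Z^d$, $|\nu|_1\le L$. Let $\mathcal S(L,m)$ be the uniform closure on $X$ of the sums $\sum_{j=1}^mT_j\circ p_j$ with $p_j\in\mathcal P_L^k$ and $T_j$ continuous. Constants $c,C>0$ may depend on fixed parameters such as $d,k,s,b,q$, but not on $n,m,L$ or the target.

We use Bernstein's inequality and two standard forms of Jackson's theorem [20].

**(F1)** Each $f\in\mathcal B^s$ has a $2\pi$-periodic extension of Hölder norm at most $C$. For every $N\ge1$, this extension is uniformly within $CN^{-s}$ of an element of $\mathcal P_N$.

**(F2)** Let $G(t,y)$ be continuous on $\mathbb R^k\times[-1,1]^{d-k}$, with order-$\rho$ Hölder norm in $y$ at most $A$ for every $t$. For each integer $r\ge0$, there is a function
$$\widetilde G(t,y)=\sum_{\alpha\in\{0,\dots,r\}^{d-k}}c_\alpha(t)y^\alpha\qquad\text{with}\qquad |G-\widetilde G|\le C_\rho A(r+1)^{-\rho}.$$
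The $c_\alpha$ are continuous, since $\widetilde G$ is obtained by a bounded linear operator in $y$.

### 2.1 Embedding

We first identify the functions that can be measured simultaneously.

**Lemma 1.** (a) Suppose $x$ enters a circuit only through $n$ Pauli rotations with angles $\pm x_i$. Then every expectation value lies in $\mathcal P_n$.

(b) Let $L=\lfloor n/d\rfloor$, $J\le n-d\log_2(n+1)$ and $p_1,\dots,p_J\in\mathcal P_L$. For suitable $n_i$ and $U$, each $p_j$ is an affine function of $z_j$.

*Proof.* Part (a) is known [2, 3]: each rotation changes the frequencies in the density matrix by $0$ or $\pm e_i$.

For (b), take $n_i\in\{\lfloor n/d\rfloor,\lceil n/d\rceil\}$. The input state lies in $V=\bigotimes_i\mathrm{Sym}^{n_i}(\mathbb C^2)$. In the symmetric basis built from eigenvectors of $Y$, up to a global phase,
$$|\psi(x)\rangle=\sum_{0\le\nu_i\le n_i}a_\nu e^{\mathrm i\nu\cdot x}|\nu\rangle,\qquad a_\nu^2=2^{-n}\prod_i\binom{n_i}{\nu_i}.\tag{2}$$
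The operator $|\mu\rangle\langle\nu|$ has expectation $a_\mu a_\nu e^{\mathrm i(\nu-\mu)\cdot x}$. Hence $p_j=\langle\psi|O_j|\psi\rangle$ for a Hermitian $O_j$ on $V$.

Put $\eta=(1+2\sum_j\|O_j\|)^{-1}$, $Q_j=\eta(O_j+\|O_j\|I)$ and $Q_0=I-\sum_{j\ge1}Q_j$. These operators are positive semidefinite. Since $\dim V\le2^{n-J}$, there is an isometry $\iota$ from $V$ into $n-J$ qubits. The map
$$v\mapsto|0^J\rangle\otimes\iota\sqrt{Q_0}\,v+\sum_{j=1}^J|0^{j-1}10^{J-j}\rangle\otimes\iota\sqrt{Q_j}\,v$$
is an isometry, so it extends to a unitary $U$. This unitary gives $z_j=1-2\eta(p_j+\|O_j\|)$. ∎

### 2.2 Redundant Measurement

Nearly identical weighted sums of measurements become useful when each has its own post-measurement function.

**Lemma 2.** Let $t\in\mathcal P_L^k$ and $y_1,\dots,y_l\in\mathcal P_L$, and let the $c_\alpha$ be continuous. Then
$$\sum_{0\le\alpha_i\le r_i}c_\alpha(t)\,y^\alpha\ \in\ \mathcal S\Big(L,\prod_{i=1}^l(r_i+1)\Big).$$
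Only linear combinations of the entries of $t$ and $y$ are needed as inner functions.

*Proof.* By density we may assume that the $c_\alpha$ are polynomials. Choose polynomials $F_\alpha$ with $\partial_1^{|\alpha|}F_\alpha=c_\alpha$. As $\eta\to0$,
$$\eta^{-|\alpha|}\sum_{\beta\le\alpha}(-1)^{|\alpha-\beta|}\binom\alpha\beta F_\alpha(t_1+\eta\,\beta\cdot y,\ t_2,\dots,t_k)\longrightarrow c_\alpha(t)y^\alpha$$
uniformly. Sum over $\alpha$ and collect the terms with the same $\beta$ into one function. ∎

*The cost depends on the degree in $y$ and is independent of the complexity of the coefficients $c_\alpha$.*

### 2.3 Post-Measurement Function

We exploit this independence by dividing the domain into small cells and making $t_1$ take a separate range of values on each cell. One set of post-measurement functions can then store a different polynomial in $y$ for every cell.

To avoid a logarithmic loss, we number the cells by interleaving binary digits. Large jumps between neighboring cells are then rare. Section 5.1 proves the following statement.

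**Lemma 3.** Fix an integer $R\ge2$. There are constants $H_0\ge1$ and $C$ with the following property. Let $H\ge H_0$ and $N\ge L\ge1$ be integers, and put $K=HN/L$. Let $g\in\mathcal P_N$ satisfy $|g|\le1$ on $\mathbb R^d$. For $2^d$ indices $\sigma$ there are
$$t_\sigma\in\mathcal P_L^k,\qquad y_\sigma\in\mathcal P_L^{d-k},\qquad w_\sigma\in\mathcal P_L,\qquad G_\sigma\in C^\infty(\mathbb R^d)$$
such that:

(a) $w_\sigma\ge0$, $\sum_\sigma w_\sigma=1$, $|y_\sigma|_\infty\le1$ and $|t_\sigma|_\infty\le CL^d$.

(b) $G_\sigma$ is supported in $[-CL^d,CL^d]^k\times(-1,1)^{d-k}$, and $|\partial^\alpha G_\sigma|\le CK^{|\alpha|}$ for $|\alpha|\le R$.

(c) On $X$, outside a set of measure at most $C2^{-H/(2d)}$,
$$\sum_\sigma w_\sigma\,|g-G_\sigma(t_\sigma,y_\sigma)|\le C8^{-H}.$$
The exceptional set is empty if $H\ge d\log_2L$.

If $L<42dH$, one can take $(t_\sigma,y_\sigma)=(\sin x_1,\dots,\sin x_d)$ and constant $w_\sigma$.

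### 2.4 Limits on Qubit Efficiency

A post-measurement function has infinitely many parameters, so direct parameter counting gives no lower bound. However, its low-frequency moments depend on few numbers. To expose them, define the fixed map $\omega:\mathbb R^d\to\mathbb R^k$ by
$$\omega_l(x)=\frac1L\sum_{i=1}^d i^{\,l-1}\sin(2Lx_i).$$
For $p\in\mathcal P_L^k$, the function $T(p)$ is the uniform limit of $T(\eta(\omega+p/\eta))$ as $\eta\to0$. It therefore suffices to prove a lower bound for sums
$$h=\sum_{j=1}^mT_j(\omega+p_j),\qquad p_j\in\mathcal P_L^k,\quad T_j\text{ a polynomial}.\tag{3}$$
We identify $p$ with its vector of real coefficients. The next two lemmas are proved in Sections 5.2 and 5.3.

**Lemma 4.** For integers $r,L\ge1$ there are $v\le Cr^kL^d$ and complex polynomials $F_\kappa(p,\xi)$, linear in $\xi\in\mathbb R^v$ and of degree at most $kr$ in $p$, with the following property. For every $p\in\mathcal P_L^k$ and every polynomial $T$, some $\xi$ satisfies
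$$\int_Xe^{\mathrm i\kappa\cdot x}\,T(\omega+p)\,dx=F_\kappa(p,\xi)\qquad\text{for all }\kappa\in\mathbb Z^d,\ |\kappa|_1\le rL.$$

**Lemma 5.** Consider $B\ge a+v$ real polynomials on $\mathbb R^a\times\mathbb R^v$. Suppose they have degree at most $D\ge1$ in the first block and are affine in the second. They realize at most
$$2D^a\Big(\frac{16eB}{a+v}\Big)^{a+v}$$
sign vectors in $\{\pm1\}^B$.

**Proposition 1.** For all $L,m\ge1$, some $f\in\mathcal B^s$ has $L^1(X)$ distance at least $c(Lm^{1/(d-k)})^{-s}$ from $\mathcal S(L,m)$.

*Proof.* Let $A$ be a large constant. Put $\rho=\lceil Am^{1/(d-k)}\rceil$, $N=\rho L$ and $B=N^d$.

**Target functions.** Divide $X$ into $B$ equal cubes with centers $x^{(l)}$. Fix a nonzero smooth function $0\le\varphi\le1$ supported in the interior of $X$, and set $\varphi_l(x)=\varphi(N(x-x^{(l)}))$. For $\epsilon\in\{\pm1\}^B$, let
$$g_\epsilon=\sum_l\epsilon_l\varphi_l,\qquad f_\epsilon=c_0N^{-s}g_\epsilon.$$
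For a small constant $c_0$, all $f_\epsilon$ lie in $\mathcal B^s$.

Extend functions on $X$ by zero to the torus $[-\pi,\pi]^d$. Let $V$ be the product Fejér kernel of degree $C_0N$ in each coordinate, normalized to integral one. Its mass outside $|x|_\infty\le\delta/N$ is at most $C/(C_0\delta)$, and $g_\epsilon$ is $CN$-Lipschitz. Hence, for a large integer $C_0$ independent of $A$,
$$\|V*g_\epsilon-g_\epsilon\|_\infty\le\frac{\int\varphi^2}{2\int\varphi}.$$
The functionals $\lambda_l(h)=\int\varphi_l\,(V*h)$ therefore satisfy
$$\epsilon_l\lambda_l(f_\epsilon)\ge c_1N^{-s-d},\qquad\sum_l|\lambda_l(h)|\le\|h\|_{L^1(X)}.\tag{4}$$

**Counting outputs.** Apply Lemma 4 with $r=dC_0\rho$ to each term of (3). The numbers $\lambda_l(h)$ become values of fixed real polynomials of the kind in Lemma 5, with
$$a\le CmL^d,\qquad v\le Cm\rho^kL^d,\qquad D\le C\rho.$$
We set $\operatorname{sgn}0=1$. Adding one common offset variable to all these polynomials makes every resulting sign vector a strict one.

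Since $m\rho^k\le\rho^d/A$, both $a+v$ and $a\log D$ are at most $CB/A$. The number of vectors $(\operatorname{sgn}\lambda_l(h))_l$ is thus at most $2\exp(CB\log A/A)$. This is at most $e^{B/16}$ when $A$ is large.

By Hoeffding's inequality, a Hamming ball of radius $B/4$ contains at most a fraction $e^{-B/8}$ of $\{\pm1\}^B$. So some $\epsilon$ differs from every realized sign vector in more than $B/4$ places. By (4), every $h$ of the form (3) has $\|f_\epsilon-h\|_{L^1}\ge c_1N^{-s}/4$. ∎

## 3 Results

### 3.1 The Optimal Error

**Theorem 1.** Let $1\le k<d$ and $s>0$. For all $n\ge d$, $m\ge1$ and $1\le q<\infty$,
$$c\,\big(n\,m^{1/(d-k)}\big)^{-s}\le\mathcal E_q(n,m)\le C\,\big(n\,m^{1/(d-k)}\big)^{-s}.$$
For $q=\infty$, the lower bound is the same and the upper bound holds with an extra factor $(\log n)^s$. The lower bound remains valid when the arguments of the $T_j$ are arbitrary expectation values of circuits as in Lemma 1(a).

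*Proof.* The lower bounds follow from Lemma 1(a), Proposition 1 and Hölder's inequality. For the upper bound, we first approximate $f\in\mathcal B^s$ from $\mathcal S(L,m)$.

Take $R=\lceil4s+4\rceil$ in Lemma 3. Put $H_*=H_0$ if $q<\infty$, and $H_*=H_0+d\log_2L$ if $q=\infty$.

**Frequency bands.** Let $N=2^IL$, where the integer $I\ge0$ is chosen below. By (F1), there are $f_i\in\mathcal P_{2^{-i}N}$ within $C2^{is}N^{-s}$ of $f$ for $0\le i\le I$. For $i<I$, write
$$f_i-f_{i+1}=C2^{is}N^{-s}g_i,\qquad g_i\in\mathcal P_{2^{-i}N},\quad|g_i|\le1.$$
Apply Lemma 3 to $g_i$ with $H_i=\lceil2^{i/4}H_*\rceil$, so that $K_i=2^{I-i}H_i$. Then apply (F2) to each $G_\sigma$ with order $R$ and degree $r_i=\lceil2^{i/4}K_i\rceil$. This changes $G_\sigma$ by at most $C2^{-i(s+1)}$.

Define $h_i=\sum_\sigma w_\sigma\widetilde G_\sigma(t_\sigma,y_\sigma)$. By Lemma 3(a) and (b), $h_i$ is bounded by a constant, even on the exceptional set. Lemma 3(c) therefore gives
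$$\|g_i-h_i\|_{L^q}\le C\big(2^{-i(s+1)}+2^{-cH_i}\big)\le C2^{-i(s+1)}.$$
For $q=\infty$ we have used that the exceptional set is empty.

In the identity $f_0=f_I+\sum_{i<I}(f_i-f_{i+1})$, replace each $g_i$ by $h_i$. The resulting function is within $CN^{-s}(1+\sum_i2^{-i})\le CN^{-s}$ of $f$.

**Number of terms.** Apply Lemma 2, treating $w_\sigma$ as one more variable of degree one. The function $f_I\in\mathcal P_L$ takes one term. Since $r_i+1\le6H_*2^{I-i/2}$, the total number of terms is at most
$$1+\sum_{i<I}2^{d+1}(r_i+1)^{d-k}\le C_2\,(2^IH_*)^{d-k}.$$
Choose the largest $I$ for which the right side is at most $m$. If there is none, choose $I=0$, which needs only one term. In both cases $2^I\ge c\,m^{1/(d-k)}/H_*$. Thus
$$\operatorname{dist}_{L^q}\big(f,\mathcal S(L,m)\big)\le CH_*^s\big(Lm^{1/(d-k)}\big)^{-s}.\tag{5}$$

**Quantum circuit.** Take $L=\lfloor n/d\rfloor$. Only $O(\log n)$ bands satisfy $42dH_i\le L$, and each uses $2^d(d+1)$ trigonometric polynomials. All other bands use only $\sin x_1,\dots,\sin x_d$ and constants. Including $f_I$, every inner function is therefore an affine combination of $J=O(\log n)$ elements of $\mathcal P_L$. For $n$ above a constant $n_0$, Lemma 1(b) realizes these elements simultaneously. Additive constants are absorbed into the $T_j$.

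For $d\le n\le n_0$, take all $n_i\ge1$ and $U=R_y(-\pi/2)^{\otimes n}$. The measured values then include $\sin x_1,\dots,\sin x_d$, which are smooth coordinates on $X$. Applying (F2) and Lemma 2 in these coordinates gives error $Cm^{-s/(d-k)}$, as required. ∎

**Remark 1.** Proposition 1 and (5) also give the exact order $(Lm^{1/(d-k)})^{-s}$ for the classical family $\mathcal S(L,m)$ when $q<\infty$.

**Remark 2.** The construction measures only $O(\log n)$ qubits, and $U$ needs only polynomially many gates for fixed $d$. Each symmetric register can be compressed to $O(\log n)$ qubits with $O(n^2)$ gates and no ancillas [21]. The remaining operation in Lemma 1 acts on $O(\log n)$ qubits.

**Remark 3.** For $b<1$, Theorem 1 also holds for the Arcsin embedding considered in [1]. The substitution $x_i=\sin\theta_i$ converts it to our embedding and changes the norms by constant factors.

### 3.2 Ablation of the Strategies

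Liao and Zhan removed one strategy at a time and compared the fitted errors. We can make this comparison for the optimal errors.

**Corollary 1.** For $d\ge2$ and $1\le q<\infty$, the optimal worst-case errors on $\mathcal B^s$ are as follows.

| Strategies | Output | Error | Qubits for error $\varepsilon$ |
|---|---|---|---|
| Neither | $w_0+w_1z_1$ | $\Theta(n^{-s})$ | $\Theta(\varepsilon^{-1/s})$ |
| Redundant measurement | $w_0+\sum_jw_jz_j$ | $\Theta(n^{-s})$ | $\Theta(\varepsilon^{-1/s})$ |
| Post-measurement function | $T(z_1)$ | $\Theta(n^{-s})$ | $\Theta(\varepsilon^{-1/s})$ |
| Both, one shared function | $T(\sum_jw_jz_j)$ | $\Theta(n^{-s})$ | $\Theta(\varepsilon^{-1/s})$ |
| Both, one function per qubit | $\sum_jT_j(z_j)$ | $\Theta(n^{-sd/(d-1)})$ | $\Theta(\varepsilon^{-(d-1)/(sd)})$ |

*Proof.* The first four classes are contained in (1) with $k=m=1$. For large $n$ they contain $\mathcal P_{\lfloor n/d\rfloor}$, so Theorem 1 and (F1) apply.

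The last class is contained in (1) with $k=1$ and $m=n$. For large $n$, its closure contains $\mathcal S(\lfloor n/d\rfloor,\lfloor n/2\rfloor)$ by Lemma 1(b). Theorem 1 and (5) give its rate. ∎

*For two input variables, one function per qubit reduces the required number of qubits to the order of its square root.*

### 3.3 Shot-Noise Analysis

Theorem 1 assumes exact expectation values, and its readout can be very sensitive to them. Call a network *$\Gamma$-stable* if $z\mapsto\sum_jT_j(W_jz)$ is $n^\Gamma$-Lipschitz on $[-1,1]^n$ in the maximum norm.

All $Z_j$ can be measured in the same shot. By Hoeffding's inequality, $O(n^{2\Gamma}\varepsilon^{-2}\log(2n/\delta))$ shots evaluate a $\Gamma$-stable network at a given input to accuracy $\varepsilon$, with probability at least $1-\delta$. Let $\mathcal E_q^\Gamma$ be the optimal error among these networks.

**Theorem 2.** Fix $\gamma>0$. There is $\Gamma_0$ such that, for every $\Gamma\ge\Gamma_0$, $\theta>0$ and $1\le q\le\infty$,
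$$c\,(\log n)^{-s/2}\big(\sqrt n\,m^{1/(d-k)}\big)^{-s}\le\mathcal E_q^\Gamma(n,m)\le C\,n^\theta\big(\sqrt n\,m^{1/(d-k)}\big)^{-s}$$
for all sufficiently large $n$ and all $1\le m\le n^\gamma$.

Section 5.4 gives the proof. Stability replaces $n$ by $\sqrt n$ and preserves the exponent of $m$. For $d=2$, $k=1$ and $m=n$, polynomially many shots give error $n^{-3s/2+o(1)}$. This is below what a linear readout achieves even with exact expectation values.

## 4 Conclusion

Redundant measurement and post-measurement functions together improve the convergence rate of a QNN. Their exact contribution in $L^q$, $q<\infty$, is the factor $m^{-s/(d-k)}$, and its exponent survives polynomial limits on measurement precision.

These results concern worst-case expressibility in fixed dimension. They give no training guarantee and do not bound the degrees of the post-measurement functions. They also imply no computational advantage over classical models. Embeddings with trainable frequencies and the hybrid embedding of [1] are not covered. It remains open whether the factor $(\log n)^s$ in the uniform bound can be removed.

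## 5 Appendix

### 5.1 Addressing the Cells: Proof of Lemma 3

Suppose first that $L<42dH$. Fix a smooth cutoff $\zeta$ that equals $1$ on $X$ and is supported in $(-\pi/2,\pi/2)^d$. Take $w_\sigma=2^{-d}$, the coordinates $\sin x_i$, and $G_\sigma=(\zeta g)\circ\arcsin$, extended by zero. Since $N\le42dK$, Bernstein's inequality gives (b). Parts (a) and (c) are immediate.

Now let $L\ge42dH$. Let $M\ge2$ be the largest power of two with $21dHM\le L$. Then $N/M\le CK$. For $\sigma\in\{0,\frac12\}^d$, use the coordinates $u=Mx/(2\pi)+\sigma$. The cells are the cubes $a+[0,1]^d$, with $a\in\mathbb Z^d$ taken modulo $M$. The *core* of a cell is $a+[\frac18,\frac78]^d$.

#### 5.1.1 Smoothing Kernel

Let
$$\Phi(v)=c_H\Big(\frac{\sin64v}{64v}\Big)^{2H},\qquad\int_{\mathbb R}\Phi=1.$$
Integration over $|64v|\le H^{-1/2}$ shows that $c_H\le C\sqrt H$. The Fourier transform of $\Phi$ is supported in $[-128H,128H]$. So convolving a bounded $M$-periodic function of $u_i$ with $\Phi$ gives a trigonometric polynomial in $x_i$ of degree at most $64HM/\pi\le21HM$.

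For $|v|\ge\frac1{16}$ and $j\le R$, the product rule gives $|\Phi^{(j)}(v)|\le CH^{R+1}|64v|^{-2H}$. If $H_0\ge2d+2$ is large enough, it follows that
$$\int_{|v|\ge\rho}|\Phi^{(j)}(v)|\,dv\le(64\rho)^{-H}\qquad(\rho\ge\tfrac1{16},\ 0\le j\le R).\tag{6}$$

#### 5.1.2 Cell Addresses

For $0\le\ell<\log_2M$, let $\beta_\ell(v)=\lfloor v/2^\ell\rfloor\bmod2$. Define
$$\Lambda(v)=\sum_\ell2^{d\ell}\beta_\ell(v),\qquad\operatorname{ad}(a)=\sum_{i=1}^d2^{i-1}\Lambda(a_i).$$
The integer $\operatorname{ad}(a)\in[0,M^d)$ interleaves the binary digits of the $a_i$. Distinct cells therefore have distinct addresses.

Call a cell *good* if $\operatorname{dist}([a_i,a_i+1],2^\ell\mathbb Z)\ge2^{\ell/2}$ for every $i$ and every $\ell$ with $H/d<\ell<\log_2M$. The fraction of cells that are not good is at most
$$4d\sum_{\ell>H/d}2^{-\ell/2}\le C2^{-H/(2d)}.$$
If $H\ge d\log_2L$, every cell is good.

Let $a$ be good and $v\in a_i+[\frac1{16},\frac{15}{16}]$. The function $\beta_\ell$ jumps only on $2^\ell\mathbb Z$. Applying (6) to each digit gives, for $0\le j\le R$,
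$$\Big|\frac{d^j}{dv^j}\big(\Lambda*\Phi(v)-\Lambda(a_i)\big)\Big|\le\sum_{\ell\le H/d}2^{d\ell}4^{-H}+\sum_{\ell>H/d}2^{d\ell}(64\cdot2^{\ell/2})^{-H}\le2^{2-H}.\tag{7}$$

#### 5.1.3 Inner and Outer Functions

Define
$$(t_\sigma,y_\sigma)=\Big(\cos\pi u_1+8\sum_{i=1}^d2^{i-1}(\Lambda*\Phi)(u_i),\ \cos\pi u_2,\ \dots,\ \cos\pi u_d\Big),$$
where $t_\sigma$ consists of the first $k$ entries. All entries lie in $\mathcal P_L$, since $M$ is even, and they satisfy the bounds in (a).

For a good cell, consider $\Psi_a=(t_\sigma,y_\sigma)-8\operatorname{ad}(a)e_1$ on $a+[\frac1{16},\frac{15}{16}]^d$. By (7), it differs from $(\cos\pi u_i)_i$ only in the first entry, and by at most $C2^{-H}$ in $C^R$ norm. For large $H_0$, the $u_1$-derivative of that entry has constant sign and is bounded away from zero. Thus $\Psi_a$ is a diffeomorphism onto a subset of $[-2,2]\times(-1,1)^{d-1}$. The derivatives of its inverse of orders $1$ to $R$ are bounded by $C$.

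Fix a smooth function $0\le\zeta\le1$ that equals $1$ on $[\frac18,\frac78]^d$ and is supported in $(\frac1{16},\frac{15}{16})^d$. Regard $g$ as a function of $u$, and set
$$G_\sigma(v)=\sum_{a\text{ good}}\big[(\zeta(\cdot-a)\,g)\circ\Psi_a^{-1}\big]\big(v-8\operatorname{ad}(a)e_1\big),$$
with each summand extended by zero. The summands have disjoint supports, because the addresses are distinct integers. Hence $|G_\sigma|\le1$, and $G_\sigma(t_\sigma,y_\sigma)=g$ on the core of every good cell. Bernstein's inequality gives $|\partial_u^\alpha g|\le(CK)^{|\alpha|}$, so the chain rule proves (b).

#### 5.1.4 Partition of Unity

Let $\chi$ be the indicator of $[\frac14,\frac34)+\mathbb Z$, and put $w_\sigma=\prod_i(\chi*\Phi)(u_i)\in\mathcal P_L$. Since $\chi(v)+\chi(v+\frac12)=1$, these nonnegative functions sum to $1$. By (6), $w_\sigma\le8^{-H}$ outside the cores of the $\sigma$-grid.

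Take the exceptional set to be the union, over all $2^d$ grids, of the cells that are not good. At any other point, each summand in (c) either vanishes or is at most $2\cdot8^{-H}$. ∎

### 5.2 Reducing the Moments: Proof of Lemma 4

Write $P=\omega+p$. Choose polynomials $T^{[j]}$ with $T^{[0]}=T$ and $\partial_1T^{[j+1]}=T^{[j]}$, and put $u_j=T^{[j]}\circ P$.

A *face* $F$ of $X$ is obtained by fixing some coordinates, possibly none, at $\pm b$. For $\kappa\in\mathbb Z^d$ supported on the free coordinates of $F$, define
$$\mu(F,j,\kappa)=\int_Fe^{\mathrm i\kappa\cdot x}u_j.$$
At a vertex, the integral means evaluation.

Call a triple $(F,j,\kappa)$ *admissible* if $jL+|\kappa|_1\le rL$. Call an admissible triple *basic* if fewer than $k$ coordinates satisfy $|\kappa_i|\ge4L$. The number of basic triples is at most
$$3^d(r+1)\binom d{k-1}(2rL+1)^{k-1}(8L)^{d-k+1}\le Cr^kL^d.$$
Let $\xi$ list the real and imaginary parts of their moments.

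Take an admissible triple that is not basic. Let $I$ consist of the first $k$ indices with $|\kappa_i|\ge4L$; these coordinates are free on $F$. Put
$$\nu=\kappa-2L\sum_{i\in I}\operatorname{sgn}(\kappa_i)e_i,\qquad\text{so that}\qquad|\nu|_1=|\kappa|_1-2kL.$$
Let $\Delta=\det(\partial_iP_l)_{l\le k,\,i\in I}$, and let $A_i$ be the cofactors of its first row, with $A_i=1$ if $k=1$. Since $\sum_{i\in I}A_i\partial_iP_l=\delta_{l1}\Delta$, the chain rule gives $\Delta u_j=\sum_{i\in I}A_i\partial_iu_{j+1}$. Integration by parts yields
$$\int_Fe^{\mathrm i\nu\cdot x}\Delta\,u_j=-\sum_{i\in I}\int_F\partial_i(e^{\mathrm i\nu\cdot x}A_i)\,u_{j+1}+\sum_{i\in I}\sum_\pm\pm\int_{F\cap\{x_i=\pm b\}}e^{\mathrm i\nu\cdot x}A_i\,u_{j+1}.\tag{8}$$

By the definition of $\omega$,
$$\Delta=V_I\prod_{i\in I}2\cos(2Lx_i)+\Delta',\qquad\Delta'\in\mathcal P_{(2k-1)L},\qquad A_i\in\mathcal P_{2(k-1)L}.$$
Here $V_I=\det(i^{\,l-1})$ is a nonzero Vandermonde determinant independent of $p$. The Fourier coefficients of $\Delta'$ and $A_i$ are polynomials of degree at most $k$ in $p$.

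Expand (8) into exponentials. The terms are of three kinds.

- The cosine product contributes $V_I\,\mu(F,j,\kappa)$, together with frequencies of norm at most $|\kappa|_1-4L$.
- The term $\Delta'$ contributes frequencies of norm at most $|\kappa|_1-L$.
- The right side contributes frequencies of norm at most $|\kappa|_1-2L$.

A frequency component in a fixed coordinate gives only a constant factor. Removing it does not increase the norm.

Dividing by $V_I$ thus expresses $\mu(F,j,\kappa)$ as a linear combination of moments $\mu(F',j',\kappa')$ with $j'\le j+1$ and $|\kappa'|_1\le|\kappa|_1-L$. These triples are admissible. The coefficients are independent of $T$ and have degree at most $k$ in $p$. After at most $r$ rounds, only basic moments remain, and their coefficients have degree at most $kr$. Taking $F=X$ and $j=0$ proves the lemma. ∎

### 5.3 Counting Sign Vectors: Proof of Lemma 5

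Bounds that distinguish degrees in different blocks are known; see [22]. We derive the form we need from Warren's Theorem 2 [16]. For $B'$ polynomials of degree at most $D'$ in $w$ variables, that theorem bounds the number of connected components of the set where none vanishes by
$$\sum_{j=0}^w2(2D')^w2^j\binom{B'}j.$$
For $B'\ge w$, this is at most $2(4eD'B'/w)^w$.

Choose a witness $(p,\xi)$ for each realized sign vector. After rescaling $\xi$, all witnesses have $\xi\in(-1,1)^v$. Substitute $\xi_i=\tau_D(\zeta_i)$, where $\tau_D$ is the Chebyshev polynomial of degree $D$, and append the $v$ polynomials $1-\tau_D(\zeta_i)^2$. This gives at most $2B$ polynomials of degree at most $2D$.

Each witness has $D^v$ preimages, which are separated by the zeros of the appended polynomials. Preimages of different witnesses have different sign vectors. So each sign vector accounts for at least $D^v$ components, and the number of sign vectors is at most
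$$D^{-v}\cdot2\Big(\frac{16eDB}{a+v}\Big)^{a+v}.\qquad∎$$

### 5.4 Stable Readout: Proof of Theorem 2

#### 5.4.1 Lower Bound

In (2), let $\Pi$ project onto the indices with $|\nu_i-n_i/2|\le A\sqrt{n\log n}$ for all $i$. Hoeffding's inequality gives $\|(I-\Pi)\psi(x)\|^2\le2d\,n^{-2A^2}$. The functions
$$\tilde z_j=\langle\psi|\Pi U^\dagger Z_jU\Pi|\psi\rangle$$
take values in $[-1,1]$ and satisfy $|z_j-\tilde z_j|\le Cn^{-A^2}$. They lie in $\mathcal P_{L'}$ for $L'=\lceil2dA\sqrt{n\log n}\rceil$.

Every $\Gamma$-stable network is therefore uniformly within $Cn^{\Gamma-A^2}$ of $\mathcal S(L',m)$. Choose $A^2>\Gamma+s(\gamma+1)$ and apply Proposition 1.

#### 5.4.2 Upper Bound

Fix $0<\delta<\min\{1,\theta/(2s)\}$. Put $L=\lfloor\sqrt n\rfloor$ and $N=\lfloor Lm^{1/(d-k)}n^{-2\delta}\rfloor$. Below, "polynomially bounded" refers to an exponent independent of $\delta$ and $R$.

**Stable embedding.** Every frequency in $\mathcal P_L$ is a difference $\nu-\mu$ of indices whose coordinates are within $\sqrt n+1$ of $n_i/2$. For balanced $n_i$, Stirling's formula gives $a_\mu a_\nu\ge cn^{-d/2}$ for these indices. So polynomially bounded elements of $\mathcal P_L$ have polynomially bounded operators $O_j$ in Lemma 1. They are then affine functions of the $z_j$ with polynomially bounded slopes.

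If $N\le L$, this observation and (F1) prove the bound with one linear term. Assume from now on that $N>L$.

Apply Lemma 3 to a normalized Jackson approximant in $\mathcal P_N$, with $H=\lceil C\log n\rceil$ and $C$ large. There is no exceptional set, and
$$\Big\|f-C'\sum_\sigma w_\sigma G_\sigma(t_\sigma,y_\sigma)\Big\|_{L^\infty(X)}\le CN^{-s}.$$
The functions $t_\sigma,y_\sigma,w_\sigma$ and the number $K$ are polynomially bounded. It remains to replace Lemma 2 by a stable construction.

**Stable ridge expansion.** Fix $\sigma$ and omit it. Write $t=(t_1,t')$ and
$$G(t,y)=\int\widehat G(\tau,t',y)e^{\mathrm i\tau t_1}\,d\tau.$$
Lemma 3(b) gives $|\widehat G|\le CL^d\min\{1,K^2/\tau^2\}$. For a large fixed $\lambda$, restricting the integral to $n^{-\lambda}\le|\tau|\le n^\lambda$ therefore changes it by at most $CN^{-s}$. Split this range into $O(\log n)$ blocks contained in sets $\Omega\le|\tau|<2\Omega$.

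For $\tau$ in such a block, the centered cube of side $2\pi\Omega/|\tau|>2$ contains the $y$-support of $\widehat G$. Expand in a Fourier series on this cube. Integrating by parts $R$ times gives
$$\widehat G(\tau,t',y)=\sum_{\beta\in\mathbb Z^{d-k}}c_\beta(\tau,t')e^{\mathrm i\tau\beta\cdot y/\Omega},\qquad|c_\beta|\le CL^d\min\{1,(K/|\beta|_\infty)^R\}.$$
Keep the terms with $|\beta|_\infty\le r=\lceil Kn^\delta\rceil$. The total error is at most $Cn^\lambda L^dr^{d-k}n^{-\delta R}$, which is at most $CN^{-s}$ for a large fixed $R$. Thus, for $|y|_\infty\le1$, the function $G$ is within $CN^{-s}$ of
$$\sum_\Omega\sum_{|\beta|_\infty\le r}T_{\Omega,\beta}(t_1+\beta\cdot y/\Omega,\ t'),\qquad T_{\Omega,\beta}(t)=\operatorname{Re}\int_{\text{block}}c_\beta(\tau,t')e^{\mathrm i\tau t_1}\,d\tau.$$

**The factor $w$.** For each $T=T_{\Omega,\beta}$, let $S$ be the same integral with the extra factor $1/(\mathrm i\tau)$, so that $\partial_1S=T$. The first derivatives of $S$ and $T$ are polynomially bounded. For $0\le w\le1$,
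$$w\,T(t)=\frac{S(t+\eta we_1)-S(t)}{\eta}+O\big(\eta\|\partial_1T\|_\infty\big).$$
An inverse-polynomial $\eta$ makes the sum of these errors at most $N^{-s}$.

All weights and Lipschitz constants are now polynomially bounded, which determines $\Gamma_0$. The number of terms is at most
$$Cr^{d-k}\log n\le Cm\,n^{-\delta(d-k)}(\log n)^{d-k+1}\le m$$
for large $n$. The uniform error is at most $CN^{-s}\le Cn^\theta(\sqrt n\,m^{1/(d-k)})^{-s}$. ∎
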